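\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ev}{ev}
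\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Part}{\mathcal P}
\newcommand{\gl}{\mathfrak{gl}_n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bsig}{{\boldsymbol\sigma}}
\newcommand{\Ht}{\tilde H}
\newcommand{\Kt}{\widetilde K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sEnd}{\mathcal End}

\title{Higgs bundles on the line, Weyl group actions, and all
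structure coefficients of the Kostka algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every structure coefficient of the algebra of modified Kostka polynomials
is expressed, in both variables, through Weyl group actions on the
intersection cohomology of stacks of Higgs bundles on the projective line.
The coefficients are Euler characteristics of finite-dimensional Koszul
homology spaces. In particular they are integral polynomials, as
conjectured by Rodriguez-Villegas.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Part_n$ be the set of partitions of $n\ge2$. The modified Kostka
polynomials $\Kt_{\lambda,\rho}(q,t)$ of Garsia--Haiman \cite{GH} form an
invertible matrix over $\mathbb Q(q,t)$, indexed by $\Part_n$. A tuple
$\bmu=(\mu^1,\dots,\mu^k)\in\Part_n^k$ therefore determines rational
functions $c^\lambda_\bmu(q,t)$ such that
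\begin{equation}\label{eq_def}
\Kt_{\mu^1,\rho}\cdots\Kt_{\mu^k,\rho}
=\sum_{\lambda\in\Part_n}c^\lambda_\bmu\,\Kt_{\lambda,\rho}
\qquad\text{for all }\rho\in\Part_n .
\end{equation}
These structure coefficients are due to Rodriguez-Villegas, who conjectured
that they lie in $\mathbb Z[q,t]$ (see \cite[Section 7.1]{Bal}). They are
also the matrix entries of the iterates of the super nabla operator of
Bergeron--Haglund--Iraci--Romero \cite{BHIR}.

Ballandras \cite{Bal} found a geometric meaning for the coefficients with
$\lambda=1^n$. Building on work of Hausel--Letellier--Rodriguez-Villegas
\cite{HLRV} and Letellier \cite{Let13}, he showed that
$c^{1^n}_\bmu(0,t)$ is the graded trace of an $n$-cycle on the
intersection cohomology of a generic comet-shaped quiver variety. He
obtained $c^{1^n}_{\mu,\nu}(1,t)$ similarly from a partial resolution of a
character variety. In this article $\lambda$ is arbitrary, neither variable
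is specialized, and the main theorems need no genericity condition.

Let us describe the spaces involved. The base field $\KK$ is $\mathbb C$,
or $\overline{\mathbb F}_p$ with $p$ large, and cohomology has coefficients
in $\kappa=\overline{\mathbb Q}_\ell$. Fix distinct points
$z_0,\dots,z_{k+1}$ of $\PP$, with sum $D$. A Higgs field on a vector
bundle $E$ is a map $\phi:E\to E\otimes\omega(D)$, where $\omega$ is the
canonical bundle. We call $E$ \emph{non-positive} if it is a sum of line
bundles of degrees $\le0$. Fix adjoint orbits in $\gl$ as in \cite{Bal}:
\begin{itemize}
\item for $1\le j\le k$, the orbit $\cO_j$ has a single eigenvalue
$\zeta_j$, and its Jordan type is the transpose ${\mu^j}'$;
\item the orbit $\cO_{k+1}$ has $n$ distinct eigenvalues.
\end{itemize}
Put
\[
N=\binom n2,\qquad
\delta=\frac12\sum_{j=1}^k\dim\cO_j
=\sum_{j=1}^k\Big(N-\sum_i\binom{\mu^j_i}{2}\Big).
\]
For $d\ge0$ consider the moduli stack
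\[
\cZ_d=\left\{(E,\phi,F)\ \middle|\
\begin{array}{l}
E\text{ is non-positive, of rank $n$ and degree }-d,\\
\res_{z_j}\phi\in\overline{\cO}_j\text{ for }1\le j\le k+1,\\
F\text{ is a full flag in $E_{z_0}$ stable under }\res_{z_0}\phi
\end{array}\right\}.
\]
For $d=0$ the bundle is trivial and $\phi$ is a tuple of matrices with sum
zero. This is the equation of a comet-shaped quiver variety, with the
eigenvalues on one leg left free.

The compactly supported intersection cohomology $IH_c^\bullet(\cZ_d)$
carries two commuting actions of the symmetric group $\Sym_n$: a Springer
action attached to $F$, and a monodromic action attached to the eigenvalues
of $\cO_{k+1}$. We write $IH_c^\bullet(\cZ_d)_{\nu'}$ for the multiplicity
space of the irreducible representation $V_{\nu'}$ under the Springer
action. We write $c^\lambda_{\bmu,\nu}$ for the coefficient of the tuple
$(\mu^1,\dots,\mu^k,\nu)$. The case $k=1$ gives all the
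$c^\lambda_{\mu,\nu}$, and $c^\lambda_{\bmu,(n)}=c^\lambda_\bmu$.

\begin{theorem}\label{th_trace}
The space $IH_c^i(\cZ_d)$ vanishes for odd $i$. For every $\nu\in\Part_n$
and every $w\in\Sym_n$ acting by monodromy,
\[
\sum_{\lambda}c^\lambda_{\bmu,\nu}(q,t)\chi_\lambda(w)
=(-1)^nt^{-\delta}\det(1-qw)\det(1-tw)
\sum_{d,i}\tr\big(w,IH_c^{2i}(\cZ_d)_{\nu'}\big)q^dt^i .
\]
Here $\chi_\lambda$ is the character of $V_\lambda$, and the determinants
are taken in the permutation representation.
\end{theorem}

The sum on the right is infinite, but the determinants cancel almost all of
it. This cancellation already takes place in cohomology. Chern classes of
the eigenlines at $z_{k+1}$, and Hecke modifications along those lines, make
\[
M=\bigoplus_{d,i}M_{d,i},\qquad M_{d,i}=IH_c^{2i}(\cZ_d),
\]
a bigraded module over $R=\kappa[x_1,\dots,x_n,y_1,\dots,y_n]$. The $x_a$
have bidegree $(0,1)$ and the $y_a$ have bidegree $(1,0)$.

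\begin{theorem}\label{th_tor}
The Koszul homology $\Tor^R_\bullet(M,\kappa)$ is finite-dimensional, and it
vanishes in bidegrees $(d,i)$ with $d>kN$. For all
$\lambda,\nu\in\Part_n$,
\[
c^\lambda_{\bmu,\nu}(q,t)=t^{-\delta}\sum_{r,d,i}(-1)^{n-r}
\dim\Hom_{\Sym_n\times\Sym_n}
\big(V_{\nu'}\boxtimes V_\lambda,\Tor_r^R(M,\kappa)_{d,i}\big)\,q^dt^i,
\]
where the first factor acts by the Springer action and the second by
monodromy.
\end{theorem}

Signs cannot be avoided: the coefficient $c^{(2,1,1)}_{(2,2),(2,1,1)}$
computed in \cite{Bal} has terms of both signs.

\begin{corollary}\label{cor_int}
Each $c^\lambda_{\bmu,\nu}$ lies in $\mathbb Z[q,t]$ and has degree at most
$\delta$ in each variable. For every $\bmu$ the bound is attained at
$\lambda=\nu=1^n$.
\end{corollary}

The same method gives a two-variable form of Ballandras's own formula. Let
$\cO_0$ be semisimple with eigenvalue multiplicities $1$ and $n-1$, and
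assume that $(\cO_0,\dots,\cO_{k+1})$ is generic (Definition
\ref{def_generic}). Let $\cQ_d$ be the variety of pairs $(E,\phi)$ with $E$
non-positive of degree $-d$ and $\res_{z_j}\phi\in\overline\cO_j$ for all
$j$. Then $\cQ_0$ is the quiver variety of \cite{Bal}, so the main theorem
of that article is the case $q=0$ of the next statement.

\begin{theorem}\label{th_generic}
The space $IH^i_c(\cQ_d)$ vanishes for odd $i$. If $w$ is an $n$-cycle
acting by monodromy with respect to $\cO_{k+1}$, then
\[
c^{1^n}_\bmu(q,t)=(1-q)\,t^{N-\delta}
\sum_{d,i}\tr\big(w,IH_c^{2i}(\cQ_d)\big)q^dt^i .
\]
\end{theorem}

The numerical input is Mellit's count of non-positive parabolic bundles
with a nilpotent endomorphism \cite{Mel20}. We turn it into a statement
about cohomology by proving purity, using the Jordan stratification of
Schiffmann and Mozgovoy--Schiffmann \cite{Sch,MS}. We then pass to Higgs
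fields by a Fourier transform, as Letellier \cite{Let16} and
Dobrovolska--Ginzburg--Travkin \cite{DGT} do in related counting problems.
The monodromic action follows Nakajima \cite{Nak} and \cite{Bal}. For
Theorem \ref{th_generic} we deduce purity of a variety from purity of a
larger stack, an idea used for quivers by Davison \cite{Dav}.

Modules over $R\rtimes\Sym_n$ were built from Chern classes and lattice
translations on affine Springer fibres by Kivinen \cite{Kiv},
Carlsson--Mellit \cite{CM} and Boixeda Alvarez--Losev \cite{BL}. They are
the model for $M$. They correspond to powers of the nabla operator, that
is, to $\bmu=(1^n,\dots,1^n)$. Polynomiality of the coefficients, taken by
itself, can also be extracted from Mellit's integrality theorem
\cite{Mel18}, or from Haiman's work on the Procesi bundle \cite{Hai}.
Neither is used here. We do not compare $M$ with coherent sheaves on the
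Hilbert scheme, and we do not treat the conjecture of \cite{Bal} on
character varieties.

\section{Symmetric functions}

\begin{notations}
The symbols $s_\lambda$, $h_\lambda$, $p_\lambda$ denote the Schur,
complete and power sum functions, and $\langle\ ,\ \rangle$ is the Hall
pairing. The representation $V_{(n)}$ is trivial and $\epsilon=V_{1^n}$ is
the sign, so that $V_{\lambda'}=\epsilon\otimes V_\lambda$. The modified
Macdonald polynomials $\Ht_\rho=\sum_\lambda\Kt_{\lambda,\rho}s_\lambda$ are
orthogonal for the pairing
$(f,g)^{q,t}=\langle f[X],g[(q-1)(1-t)X]\rangle$. Their norms are
\[
a_\rho=\prod_{s\in\rho}(q^{a(s)+1}-t^{l(s)})(q^{a(s)}-t^{l(s)+1}),
\]
where $a(s)$ and $l(s)$ are the arm and leg lengths \cite{GH}. Set
\[
\Omega=\sum_{\rho\in\Part_n}\frac1{a_\rho}\prod_{j=0}^{k+1}\Ht_\rho[X_j],
\qquad s_\bmu=\prod_{j=1}^ks_{\mu^j}[X_j].
\]
Rational functions are always expanded in $\mathbb Q((t^{-1}))[[q]]$.
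\end{notations}

\begin{remark}\label{rem_sym}
Since $\Kt_{\lambda,\rho}(t,q)=\Kt_{\lambda,\rho'}(q,t)$, both $\Omega$ and
the structure coefficients are symmetric in $q$ and $t$.
\end{remark}

\begin{lemma}\label{lem_sym}
If $w\in\Sym_n$ has cycle type $\alpha$, then
\begin{equation}\label{eq_all}
\sum_\lambda c^\lambda_{\bmu,\nu}\chi_\lambda(w)
=(-1)^n\epsilon(w)\det(1-qw)\det(1-tw)
\big\langle\Omega,s_\nu[X_0]\,s_\bmu\,p_\alpha[X_{k+1}]\big\rangle .
\end{equation}
Moreover
\begin{equation}\label{eq_sign}
c^{1^n}_\bmu=(-1)^{n-1}(q-1)(1-t)
\big\langle\Omega,h_{(n-1,1)}[X_0]\,s_\bmu\,p_n[X_{k+1}]\big\rangle .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq_def}, the linear form $s_\lambda\mapsto c^\lambda_{\bmu,\nu}$
sends $\Ht_\rho$ to $\Kt_{\nu,\rho}\prod_j\Kt_{\mu^j,\rho}$. Apply it to
\[
\sum_\lambda\chi_\lambda(w)s_\lambda=p_\alpha
=\prod_i(q^{\alpha_i}-1)(1-t^{\alpha_i})
\sum_\rho\frac{\langle\Ht_\rho,p_\alpha\rangle}{a_\rho}\Ht_\rho .
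\]
The product over $i$ equals $(-1)^n\epsilon(w)\det(1-qw)\det(1-tw)$, which
gives \eqref{eq_all}. Formula \eqref{eq_sign} is the observation of
Rodriguez-Villegas used in \cite{Bal}. It follows by applying
$s_\lambda\mapsto c^\lambda_\bmu$ to the identity
\[
s_{1^n}=(-1)^{n-1}(q-1)(1-t)\sum_\rho
\frac{\langle\Ht_\rho,h_{(n-1,1)}\rangle\langle\Ht_\rho,p_n\rangle}{a_\rho}
\Ht_\rho
\]
of \cite[Theorem 3.4]{GH}; see \cite[Section 2.4]{Bal} for the two
pairings.
\end{proof}

\section{Geometric background}

\subsection{Cohomology of stacks and purity}\label{sect_conv}

We only take the cohomology of quotients of schemes of finite type by
linear groups, and we use the formalism of \cite{LO}. The spaces $H^i_c$
are finite-dimensional, but $i$ may be arbitrarily negative. For instance
$\sum_i\dim H_c^{2i}(B\Gm)t^i=1/(t-1)$. Intersection complexes are
normalized to be $\kappa$ on the smooth locus, and $K\langle a\rangle$
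means $K[-2a](-a)$.

Apart from Lemma \ref{lem_fg}, whose proof works over both fields, what we
have to prove can be checked one bidegree at a time. It then concerns
finitely many constructible sheaves and maps between them. Such statements
pass from large characteristic to $\mathbb C$ by spreading out and generic
base change. So from now on $\KK=\overline{\mathbb F}_p$.

A stack is \emph{pure} if each $H^i_c$ is pure of weight $i$. We use three
standard facts.
\begin{enumerate}
\item[(P1)] A finite disjoint union of pure locally closed substacks is
pure, by the long exact sequence.
\item[(P2)] A torsor under a vector bundle stack of rank $a$ over a pure
stack is pure, since cohomology only changes by $\langle a\rangle$.
\item[(P3)] The quotient of a pure scheme by a connected linear group $G$ is
pure, by the Leray spectral sequence over $BG$.
\end{enumerate}

\subsection{Springer theory and Fourier transform}

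Let $\ft=\KK^n$. If $X\in\gl$ preserves a full flag $F$, let $\gr X\in\ft$
be its list of eigenvalues on the steps of $F$. The map
$(X,F)\mapsto(X,\gr X)$ is small and birational onto
$\gl\times_{\ft/\Sym_n}\ft$. So the direct image $\cG$ of $\kappa$ on
$\gl\times\ft$ is the intersection complex of this fibre product, and it is
$\GL_n\times\Sym_n$-equivariant.

The stabilizer of $\sigma\in\ft$ acts on the restriction $\cG_\sigma$ of
$\cG$ to $\gl\times\{\sigma\}$. This is the Springer action, and it has the
following properties \cite{BM}.
\begin{enumerate}
\item[(S1)] For $\sigma=(\zeta,\dots,\zeta)$, the multiplicity of $V_\rho$
in $\cG_\sigma$ is $IC_{\overline\cO}\langle N-\frac12\dim\cO\rangle$,
where $\cO$ has eigenvalue $\zeta$ and Jordan type $\rho$.
\item[(S2)] For any $\sigma$, the multiplicity of the sign character of the
stabilizer is $\kappa_\cO\langle N-\frac12\dim\cO\rangle$, where $\cO$ is
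the semisimple orbit of $\sigma$.
\item[(S3)] The invariants of a Young subgroup $\Sym_\alpha$ in $\cG_0$ are
the direct image of $\kappa$ from the variety of nilpotent matrices with a
stable partial flag of type $\alpha$.
\end{enumerate}

Fix a nontrivial additive character of $\mathbb F_p$, and let $\cL(f)$ be
the Artin--Schreier sheaf of a function $f$. We write $\cF$ for the Fourier
transform on a vector bundle \cite{Lau}, with no shift. The trace form
identifies $\gl$ with its dual. On $\gl\times\ft\times\ft$, with coordinates
$(\theta,\tau,\sigma)$, take the pull-back of $\cG$ by $(\theta,\tau)$ and
tensor it with $\cL(\sigma\cdot\tau)$. Let $\cG'$ be its direct image with
compact support under $(\theta,\tau,\sigma)\mapsto(\theta,\sigma)$. It
inherits an equivariant structure.

\begin{lemma}\label{lem_springer}
For the Fourier transform along $\gl$, there is an equivariant isomorphism
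$\cF(\cG)\cong\epsilon\otimes\cG'\langle N\rangle$.
\end{lemma}

\begin{proof}
This is the classical computation \cite{Bry}, with parameters. Fix a flag,
with Borel subalgebra $\mathfrak b$ and nilradical $\mathfrak n$. The
elements $X\in\mathfrak b$ with $\gr X=\sigma$ form a coset of
$\mathfrak n$. The transform of its constant sheaf is supported on
$\mathfrak n^\perp=\mathfrak b$, where it equals
$\cL(\sigma\cdot\gr\theta)\langle N\rangle$. Letting the flag and $\sigma$
vary, and forgetting the flag, gives $\cF(\cG)\cong\cG'\langle N\rangle$.

The endomorphisms of $\cG$ are scalars, so the two equivariant structures
differ by a character of $\Sym_n$. To find it, put $\sigma=0$. The summand
of $\cG_0$ supported at the origin has type $\epsilon$. Its transform is a
constant sheaf, and the only constant summand of the
Grothendieck--Springer sheaf $\cG'_0$ has trivial type. So the character is
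$\epsilon$.
\end{proof}

\section{Main objects and notations}

\subsection{Higgs fields and endomorphisms}

\begin{notations}
Let $\cB_d$ be the stack of non-positive bundles of rank $n$ and degree
$-d$. It has finite type. Non-positivity means $H^0(E(-1))=0$, so it is an
open condition, and it passes to subsheaves and extensions.

Let $\cH_d$ be the stack of pairs $(E,\phi)$, with $E\in\cB_d$ and $\phi$ a
Higgs field. Let $\cI_d$ be the stack of pairs $(E,\theta)$, with
$E\in\cB_d$ and $\theta\in\End E$. In $\widetilde\cH_d$ and
$\widetilde\cI_d$ we add a full flag in each fibre $E_{z_j}$, stable under
$\res_{z_j}\phi$ or under $\theta(z_j)$ respectively. The eigenvalues on
the steps of the flags define maps
\[
\eta:\widetilde\cH_d\to\ft^{k+2},\qquad
\gr:\widetilde\cI_d\to\ft^{k+2}.
\]
Points of $\ft^{k+2}$ are written $\bsig=(\sigma^0,\dots,\sigma^{k+1})$.
Finally $\cN_d\subset\widetilde\cI_d$ is the locus where $\theta$ is
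nilpotent.
\end{notations}

Put $W=\Sym_n^{k+2}$, and write $\epsilon$ also for its sign character. The
direct image of $\kappa$ under $\widetilde\cH_d\to\cH_d\times\ft^{k+2}$ is
the pull-back of $\cG^{\boxtimes(k+2)}$. Hence $\eta_!\kappa$ is
$W$-equivariant. In the same way $\cG_0^{\boxtimes(k+2)}$ gives an action
of $W$ on $H_c^\bullet(\cN_d)$.

\begin{lemma}\label{lem_rigid}
An endomorphism $\theta$ of $E$ which is nilpotent at one point is
nilpotent. If it also commutes with a Higgs field having a regular
semisimple residue, then $\theta=0$.
\end{lemma}

\begin{proof}
The characteristic polynomial of $\theta$ is constant along $\PP$. Such a
Higgs field has distinct eigenvalues at the generic point, so its
centralizer there contains no nonzero nilpotent element.
\end{proof}

\subsection{The stacks $\cZ_d$}

\begin{proposition}\label{prop_smooth}
The residue map $\cZ_d\to\prod_{j=1}^{k+1}[\overline\cO_j/\GL_n]$ is smooth
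of relative dimension $kn^2$. Hence $\cZ_d$ has pure dimension
$2\delta-n$, and its intersection complex is the pull-back of
$\boxtimes_jIC_{\overline\cO_j}$.
\end{proposition}

\begin{proof}
Deformations of $(E,\phi,F)$ relative to this map are governed by the
hypercohomology of the complex $[\phi,\ ]:C^0\to C^1$. The sheaf $C^0$
consists of the local endomorphisms that vanish at $z_1,\dots,z_{k+1}$ and
preserve $F$. The sheaf $C^1$ consists of the sections of
$\sEnd E\otimes\omega(z_0)$ whose residue preserves $F$.

By Serre duality, the obstruction space $\mathbb H^2$ is dual to the space
of global endomorphisms that commute with $\phi$ and are strictly
triangular for $F$ at $z_0$. It vanishes by Lemma \ref{lem_rigid}. The
relative dimension is $\chi(C^1)-\chi(C^0)=-N-(-kn^2-N)=kn^2$.
\end{proof}

\subsection{The varieties $\cQ_d$}\label{sect_Q}

\begin{definition}\label{def_generic}
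A point $\bsig\in\ft^{k+2}$ is \emph{generic} if the sum of all its
coordinates is zero, and $\sum_j\sum_{a\in I_j}\sigma^j_a\neq0$ whenever
$I_0,\dots,I_{k+1}$ are nonempty proper subsets of $\{1,\dots,n\}$ of equal
size. The generic points form a connected $W$-stable variety $U$. A tuple
of orbits is generic if its eigenvalues are.
\end{definition}

By the residue theorem, a Higgs bundle with generic eigenvalues has no
nonzero proper invariant subbundle. It is therefore stable and has only
scalar endomorphisms. So $\cQ_d$ is a locally closed subvariety of
Nitsure's moduli space \cite{Nit}. The corresponding stack is
$\cQ_d\times B\Gm$, where the splitting is given by the eigenline of the
simple eigenvalue at $z_0$. Likewise, for $\bsig\in U$ the stack
$\eta^{-1}(\bsig)$ is the product of a variety with $B\Gm$.

Repeat the proof of Proposition \ref{prop_smooth} with all the residues
prescribed. The obstruction space is now dual to the scalars, and the
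obstruction is the variation of $\sum_j\tr\res_{z_j}\phi$. This sum vanishes
on $\prod_j\overline\cO_j$. So the map
$\cQ_d\times B\Gm\to\prod_{j=0}^{k+1}[\overline\cO_j/\GL_n]$ is smooth, and
the intersection complex is again a pull-back. When it is nonempty, $\cQ_d$
has dimension $2(\delta-N)$.

\section{Bundles with a nilpotent endomorphism}

\subsection{Purity}

\begin{theorem}\label{th_pure}
The stack $\cN_d$ is pure.
\end{theorem}

\begin{proof}
Bundles with flags at the points $z_j$ are vector bundles on a weighted
projective line. We work in its abelian category of coherent sheaves, in
which $\Ext^2$ vanishes; see \cite{GL} or \cite{Mel20}.

Cut $\cN_d$ into the finitely many locally closed substacks on which the
cokernels of all powers of $\theta$ are flat and have fixed numerical
classes. On such a stratum the sheaves $K_i=\ker\theta^i/\ker\theta^{i-1}$
are families of parabolic bundles, and $\theta$ induces fibrewise injections
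\begin{equation}\label{eq_chain}
K_s\hookrightarrow\dots\hookrightarrow K_2\hookrightarrow K_1 .
\end{equation}
The bundle $E$ contains $K_1$ and is an iterated extension of subsheaves of
$K_1$. So $E$ is non-positive if and only if the bundle underlying $K_1$
is. Let $\cC$ be the stack of chains \eqref{eq_chain} with the given
classes and with $K_1$ non-positive.

We claim that the stratum is a tower of torsors under vector bundle stacks
over $\cC$. This is the kernel version of the argument of \cite{Sch,MS}. By
induction on $s$, suppose that $\bar E=E/K_1$ and its endomorphism
$\bar\theta$ have been built, so that $\ker\bar\theta=K_2$. Extensions of
$(\bar E,\bar\theta)$ by $(K_1,0)$ are classified by the middle term of the
exact triangle
\[
\RHom(\coker\bar\theta,K_1)[1]\to\RHom(\Cone\bar\theta,K_1)[1]
\to\RHom(K_2,K_1).
\]
The second arrow sends an extension $(E,\theta)$ to the map $K_2\to K_1$
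induced by $\theta$. If this map is the given injection, then $\theta$
induces a fibrewise injection $\bar E\to E$. Hence $\ker\theta=K_1$, and
the cokernels of the powers of $\theta$ are flat. So the extensions lying
in the stratum form a torsor under the first term. That term is perfect in
degrees $-1$ and $0$, and it has constant rank. This proves the claim.

By (P1) and (P2), the theorem follows from the next lemma.
\end{proof}

\begin{lemma}
The stack $\cC$ is pure.
\end{lemma}

\begin{proof}
As $\Ext^2$ vanishes, stacks of coherent parabolic sheaves are smooth, and
stacks of filtered sheaves are iterated vector bundle stacks over their
products. The stack $\cC$ is open in a stack of filtered sheaves, so it is
smooth.

Let $f:\cC\to\cB'$ send a chain to the bundle underlying $K_1$. Here $\cB'$
is the stack of non-positive bundles of the appropriate rank and degree. A
chain lying over a bundle $G$ is a finite collection of subsheaves of $G$
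subject to inclusions. The fibre $\cC_G$ is thus closed in a product of
Quot schemes, and $f$ is representable and proper.

Write $G=\bigoplus_i\mathcal O_{\PP}(b_i)$ and $S=\Ext^1(G,G)$. The summand
of $S$ indexed by $(i,j)$ is nonzero only if $b_i-b_j\ge2$. So the
cocharacter of $\Aut G$ with weights $b_i$, or its inverse, contracts $S$
to the origin. Triangular transition matrices give a family of bundles over
$S$ which is equivariant for this cocharacter. Its fibre at $0$ is $G$, and
its Kodaira--Spencer map at $0$ is bijective. The only $\Gm$-stable open
neighbourhood of $0$ is $S$ itself. Hence the family defines a smooth map
$S\to\cB'$.

The space $\cC_S=\cC\times_{\cB'}S$ is therefore smooth, and it is proper
and $\Gm$-equivariant over $S$. The contraction principle \cite{Spr} gives
$H^i(\cC_S)\cong H^i(\cC_G)$. The left side has weights $\ge i$ by
smoothness, and the right side has weights $\le i$ by properness. So
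$\cC_G$ is pure. The group $\Aut G$ is connected, so $[\cC_G/\Aut G]$ is
pure by (P3). Finitely many such substacks partition $\cC$, and (P1)
concludes the proof.
\end{proof}

\subsection{A result of Mellit and the character of the cohomology}

For $\boldsymbol\alpha=(\alpha^0,\dots,\alpha^{k+1})\in\Part_n^{k+2}$,
define $\cN_{d,\boldsymbol\alpha}$ like $\cN_d$, with $\theta$-stable
partial flags of types $\alpha^j$ in place of full flags.

\begin{theorem}[Mellit {\cite[Section 5]{Mel20}}]\label{th_mellit}
Let $\mathbb F_t$ be a field with $t$ elements over which the $z_j$ are
defined. If objects are weighted by the inverse of their number of
automorphisms, then
\[
\sum_{d\ge0}\#\cN_{d,\boldsymbol\alpha}(\mathbb F_t)\,q^d
=\Big\langle\Omega,\prod_jh_{\alpha^j}[X_j]\Big\rangle .
\]
\end{theorem}

Mellit's $q$ and $t$ are our $t$ and $q$. By Remark \ref{rem_sym} this does
not affect the formula.

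\begin{corollary}\label{cor_N}
The space $H^i_c(\cN_d)$ vanishes for odd $i$. The Frobenius characteristic
of $\bigoplus_{d,i}H_c^{2i}(\cN_d)$, graded by $q^dt^i$, is $\Omega$.
\end{corollary}

\begin{proof}
By (S3), the invariants of $\prod_j\Sym_{\alpha^j}$ in $H_c^i(\cN_d)$ are
$H^i_c(\cN_{d,\boldsymbol\alpha})$, which is therefore pure of weight $i$.
Write $\cN_{d,\boldsymbol\alpha}=[Y/\GL_r]$. By Theorem \ref{th_mellit},
$\#Y(\mathbb F_t)$ is a rational function of $t$. It takes integer values
at infinitely many integers, so it is a polynomial.

In the Grothendieck group of Frobenius modules, $\sum(-1)^i[H^i_c(Y)]$ is
then this polynomial evaluated at $\kappa(-1)$. Passing to the quotient
multiplies it by the expansion of $1/\#\GL_r(\mathbb F_t)$ in powers of
$t^{-1}$. By purity there is no cancellation between different degrees. So
the odd cohomology vanishes, and
$\sum_i\dim H_c^{2i}(\cN_{d,\boldsymbol\alpha})t^i$ is the coefficient of
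$q^d$ in Theorem \ref{th_mellit}. A representation of $W$ is determined by
the dimensions of its invariants under Young subgroups, and the result
follows.
\end{proof}

Both Theorem \ref{th_pure} and Corollary \ref{cor_N} hold trivially in rank
one, where $\cN_d=B\Gm$.

\section{Monodromic Weyl group action}

\subsection{From Higgs fields to endomorphisms}

Let $\cE$ be the self-dual vector bundle over $\cB_d$ with fibre
$\bigoplus_j\End(E_{z_j})$. Residues and evaluation give maps
$\res:\cH_d\to\cE$ and $\ev:\cI_d\to\cE$. Let $h:\cH_d\to\cB_d$ and
$\iota:\cI_d\to\cB_d$ be the projections. We keep the same letters after a
base change $\cS\to\cB_d$.

\begin{lemma}\label{lem_fourier}
For a complex $A$ on $\cE\times_{\cB_d}\cS$, there is an isomorphism of
complexes on $\cS$
\[
h_!\res^*A\cong\iota_!\ev^*\cF(A)\langle-n^2\rangle .
\]
It is functorial in $A$ and compatible with base change in $\cS$.
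\end{lemma}

\begin{proof}
Choose a reduced divisor $D'$, disjoint from $D$, so large that
$H^0(\sEnd E(-D-D'))=0$ for all $E\in\cB_d$. The spaces
$H^0(\sEnd E\otimes\omega(D+D'))$ then form a vector bundle $\mathcal V$.
Define $\cE'$ like $\cE$, using $D'$, and let
$r:\mathcal V\to\cE\oplus\cE'$ be the residue map. By Riemann--Roch, the
rank of its source is that of its target minus $n^2$.

Let $B$ be the extension of $A$ by zero from $\cE\oplus0$. Then
$h_!\res^*A$ is the direct image of $r^*B$ on $\cS$. This is the
restriction of $\cF(r^*B)$ to the zero section. By \cite[Section 1.2]{Lau},
\[
\cF(r^*B)\cong r^\vee_!\cF(B)\langle-n^2\rangle,
\]
and $\cF(B)$ is the pull-back of $\cF(A)$ to $\cE\oplus\cE'$. Serre duality
identifies $r^\vee$ with the last map in the exact sequence
\[
0\to H^0(\sEnd E)\to H^0(\sEnd E|_{D+D'})\to H^1(\sEnd E(-D-D')).
\]
So the kernel of $r^\vee$ is $\cI_d$, and base change gives the result.
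\end{proof}

Take $\cS=\cB_d\times\ft^{k+2}$, and let $A$ be induced by
$\cG^{\boxtimes(k+2)}$. Let
$\varpi:\widetilde\cI_d\times\ft^{k+2}\to\ft^{k+2}$ be the projection.
Since $(k+2)N-n^2=kN-n$, Lemmas \ref{lem_springer} and \ref{lem_fourier}
give a $W$-equivariant isomorphism
\begin{equation}\label{eq_fourier}
\eta_!\kappa\cong\epsilon\otimes\varpi_!\cL(\bsig\cdot\gr\theta)
\langle kN-n\rangle .
\end{equation}

\subsection{The action on the intersection cohomology of $\cZ_d$}

Let $\bar\eta:\widetilde\cH_d\to\ft^{k+1}$ be $\eta$ followed by the
projection that forgets $\sigma^0$.

\begin{theorem}\label{th_constant}
The $W$-equivariant sheaf $R^i\bar\eta_!\kappa$ is constant. It is attached
to the representation $\epsilon\otimes H_c^{i-2kN}(\cN_d)(-kN)$.
\end{theorem}

\begin{proof}
Push \eqref{eq_fourier} forward, integrating over $\sigma^0$ first. The
integral vanishes unless $\gr\theta(z_0)=0$. By Lemma \ref{lem_rigid} this
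condition cuts out $\cN_d$, where all of $\gr\theta$ vanishes. So
restriction to the $W$-stable locus $\gr\theta=0$ is an equivariant
isomorphism. On that locus the Artin--Schreier sheaf is trivial. The
integral over $\sigma^0$ contributes $H_c^{2n}(\ft)$, on which $W$ acts
trivially.
\end{proof}

Let $\ft^{\rm reg}\subset\ft$ be the set of vectors with distinct
coordinates. Fix $\sigma^j=(\zeta_j,\dots,\zeta_j)$ for $1\le j\le k$, and
let the eigenvalues $\sigma^{k+1}$ of $\cO_{k+1}$ vary in $\ft^{\rm reg}$.
By (S1) and Proposition \ref{prop_smooth}, the multiplicity of
$\boxtimes_jV_{{\mu^j}'}$ in $\bar\eta_!\kappa$ has stalk
$IH_c^\bullet(\cZ_d)\langle kN-\delta\rangle$.

\begin{definition}\label{def_action}
The spaces $IH^i_c(\cZ_d)$ thus form a constant sheaf on the connected
variety $\ft^{\rm reg}$, equivariant for the factors $0$ and $k+1$ of $W$.
These factors act on its global sections, hence on each stalk. The first
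action is the \emph{Springer action} and the second is the \emph{monodromic
action}.
\end{definition}

\begin{corollary}\label{cor_Z}
The space $IH_c^i(\cZ_d)$ is pure of weight $i$ and vanishes for odd $i$.
If $w$ has cycle type $\alpha$, then
\[
\sum_{d,i}\tr\big(w,IH_c^{2i}(\cZ_d)_{\nu'}\big)q^dt^i
=\epsilon(w)\,t^\delta
\big\langle\Omega,s_\nu[X_0]\,s_\bmu\,p_\alpha[X_{k+1}]\big\rangle .
\]
\end{corollary}

\begin{proof}
By Theorem \ref{th_constant}, $IH_c^\bullet(\cZ_d)$ is the multiplicity of
$\boxtimes_jV_{{\mu^j}'}$ in
$\epsilon\otimes H_c^\bullet(\cN_d)\langle\delta\rangle$. Apply Theorem
\ref{th_pure} and Corollary \ref{cor_N}.
\end{proof}

\subsection{The action over the generic locus}

This subsection is only needed for Theorem \ref{th_generic}.

\begin{proposition}\label{prop_generic}
The sheaves $R^i\eta_!\kappa$ are constant on $U$, and they vanish there
for odd $i$. Let $\mathbf w=(w_0,\dots,w_{k+1})\in W$, where $w_0$ has a
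fixed point and $w_{k+1}$ is an $n$-cycle. Then, for $\bsig\in U$,
\[
\tr\big(\mathbf w,H_c^{2(i+kN-n+1)}(\eta^{-1}(\bsig))\big)
=\epsilon(\mathbf w)\tr\big(\mathbf w,H_c^{2i}(\cN_d)\big).
\]
\end{proposition}

\begin{proof}
We use \eqref{eq_fourier} and write $\cL=\cL(\bsig\cdot\gr\theta)$.

\emph{Step 1: the strata.} Let $\cI^r\subset\widetilde\cI_d$ be the locus
where $\theta$ has exactly $r$ distinct eigenvalues $v_1,\dots,v_r$. Each
eigenvalue $v_b$ occupies a set $I^b_j$ of steps of the flag at $z_j$.
These sets and the degrees of the generalized eigenbundles divide $\cI^r$
into open and closed pieces. Up to nilpotents, a piece is the product of
the space of $r$ distinct points of $\mathbb A^1$ with $r$ stacks of type
$\cN$. On it $\bsig\cdot\gr\theta=\sum_b\xi_bv_b$, where
$\xi_b=\sum_j\sum_{a\in I_j^b}\sigma^j_a$.

The configuration space is $\mathbb A^1$ times the complement of the braid
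arrangement in $\mathbb A^{r-1}$. By genericity, the form $\sum\xi_bv_b$
descends to $\mathbb A^{r-1}$ and is nonzero on every flat of positive
dimension. The extension by zero of $\kappa$ from the complement has a
resolution whose term of degree $s$ is a sum of constant sheaves on the
flats of codimension $s$ \cite{Loo}. After tensoring with $\cL$, only the
origin has cohomology. It contributes in degree $r-1$ and weight $0$.

The same computation applies in the family over $U$. So the spaces
$H^i_c(\cI^r,\cL)$ form constant sheaves on $U$. By Theorem \ref{th_pure}
and Corollary \ref{cor_N}, they are pure of weight $i-r+1$ and vanish
unless this number is even. For weight reasons, the spectral sequence of the
stratification degenerates at $E_2$. Its first page is the complex
\begin{equation}\label{eq_complex}
H^\bullet_c(\cI^1,\cL)\to H_c^{\bullet+1}(\cI^2,\cL)\to\dots\to
H_c^{\bullet+n-1}(\cI^n,\cL).
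\end{equation}

\emph{Step 2: the complex is exact except at its first term.} Let
$u_1,\dots,u_n$ be the Chern classes of the steps of the flag at $z_0$. Let
$\mathfrak a\subset\kappa[u_1,\dots,u_n]$ be generated by their
differences. The graded dual of \eqref{eq_complex} is a complex of
$\kappa[u]$-modules $P_{n-1}\to\dots\to P_0$, where $P_{r-1}$ comes from
$\cI^r$.

On a piece of $\cI^r$, choose $a_b\in I^b_0$ for each $b$. The
corresponding lines split off a factor $B\Gm^r$. So the summand of
$P_{r-1}$ given by this piece is free over
$\kappa[u_{a_1},\dots,u_{a_r}]$. It follows that the local cohomology
$H^s_{\mathfrak a}(P_i)$ vanishes for $s<i$.

Next apply Lemma \ref{lem_fourier} with $\cS$ the stack of bundles with
flags. For $A$ take the constant sheaf on the affine subbundle of residues
that preserve the flags and have diagonal $\bsig$. This identifies
$H_c^\bullet(\widetilde\cI_d,\cL)$, as a $\kappa[u]$-module, with a shift
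of $H_c^\bullet(\eta^{-1}(\bsig))$. On the latter stack the classes
$u_a-u_{a'}$ are pulled back from a variety, so they are nilpotent. Hence
the homology of $P_\bullet$ is killed by a power of $\mathfrak a$.

We conclude as in the acyclicity lemma of Peskine--Szpiro \cite{PS}.
Suppose that $i>0$ is maximal with $H_i(P_\bullet)\ne0$, and let
$B_i\subset Z_i\subset P_i$ be the boundaries and the cycles. The module
$B_i$ is resolved by $P_{i+1},\dots,P_{n-1}$, so $H^s_{\mathfrak a}(B_i)=0$
for $s\le i$. Also $H^0_{\mathfrak a}(Z_i)=0$. Therefore
$H_i(P_\bullet)=H^0_{\mathfrak a}(Z_i/B_i)=0$, a contradiction.

So $H_c^\bullet(\widetilde\cI_d,\cL)$ is the kernel of the first map in
\eqref{eq_complex}. It forms a constant sheaf on $U$, and it vanishes in
odd degrees.

\emph{Step 3: traces.} The complex \eqref{eq_complex} is now a resolution
by representations of $W$. The group permutes the summands of each term as
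it permutes the collections $\{(I^b_0,\dots,I^b_{k+1})\}_b$. Suppose that
$\mathbf w$ fixes such a collection. Then it fixes the member whose set
$I^b_0$ contains a given fixed point of $w_0$. So $I^b_{k+1}$ is stable
under an $n$-cycle, which forces $r=1$. Thus $\mathbf w$ has trace zero on
all terms but the first. Finally $\cI^1=\mathbb A^1\times\cN_d$, and $\cL$
is trivial on it.
\end{proof}

Taking multiplicity spaces as in Definition \ref{def_action}, with (S2) at
the point $z_0$, we obtain the monodromic action on $IH_c^\bullet(\cQ_d)$.
For $d=0$ this is the construction of \cite{Bal}.

\section{Hecke modifications and Koszul homology}

\subsection{The module structure}

Write $z=z_{k+1}$ and $E_z=L_1\oplus\dots\oplus L_n$, where $L_a$ is the
eigenline of the residue for the eigenvalue $\sigma^{k+1}_a$. Let $x_a$ act
on $M$ by cup product with $c_1(L_a)$.

The eigenvalues are distinct. So by Hensel's lemma this decomposition
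extends uniquely, also in families, to a $\phi$-stable decomposition of $E$
on the formal disc at $z$. Twisting the summands by multiples of $z$ defines
an action of $\mathbb Z^n$ on the stack of all triples $(E,\phi,F)$ with the
prescribed residues, with no condition on the bundle. For
$S\subset\{1,\dots,n\}$, let $E(\pm S)$ be obtained by twisting the summands
indexed by $S$ by $\pm z$.

If $E$ is non-positive, so is its subsheaf $E(-\{a\})$. This gives an open
embedding $\cZ_d\hookrightarrow\cZ_{d+1}$. Let $y_a$ act on $M$ by extension
by zero along it.

These embeddings commute with each other, and they change each $L_a$ only
by a constant line. So the $2n$ operators commute and $M$ is an $R$-module.
The operators do not involve $F$ or the residue at $z_0$, so they commute
with the Springer action. They are defined in the family over
$\ft^{\rm reg}$, and relabelling the eigenvalues relabels them. Hence the
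monodromic action satisfies $wx_aw^{-1}=x_{w(a)}$ and
$wy_aw^{-1}=y_{w(a)}$.

\begin{lemma}\label{lem_fg}
For each $d$, the graded dual of $IH_c^\bullet(\cZ_d)$ is finitely
generated over $\kappa[x_1,\dots,x_n]$.
\end{lemma}

\begin{proof}
Let $Z\to\cZ_d$ be the torsor under $T=\Gm^n$ of bases of the lines $L_a$.
If $g$ is an automorphism of a point of $Z$, then $g-1$ vanishes at $z$ and
commutes with $\phi$. So $g=1$ by Lemma \ref{lem_rigid}. Thus $Z$ is an
algebraic space of finite type, and $IH^\bullet(Z)$ is finite-dimensional.
By Verdier duality, the graded dual in question is a shift of
$IH^\bullet_T(Z)$. The Leray spectral sequence shows that this is finitely
generated over $H^\bullet(BT)=\kappa[x]$.
\end{proof}

\subsection{Vanishing of the Koszul homology in large degree}

For $S\subset\{1,\dots,n\}$, let $\mathcal U_S\subset\cZ_d$ be the open
substack where $E(S)$ is still non-positive. It is the image of
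$\cZ_{d-|S|}$ under $E\mapsto E(-S)$, and it shrinks as $S$ grows. Let
$\kappa_{\mathcal U_S}$ be its constant sheaf, extended by zero. The
inclusions, with the Koszul signs, define a complex of sheaves
\[
\mathcal K_d:\quad\cdots\to\bigoplus_{|S|=2}\kappa_{\mathcal U_S}\to
\bigoplus_{|S|=1}\kappa_{\mathcal U_S}\to\kappa_{\cZ_d},
\]
with its last term in degree zero.

\begin{theorem}\label{th_vanishing}
The space $\Tor_\bullet^{\kappa[y]}(M,\kappa)$ vanishes in bidegrees
$(d,i)$ with $d>kN$.
\end{theorem}

\begin{proof}
The complex $\mathcal K_d$ gives a spectral sequence
\[
E_1^{-r,j}=\bigoplus_{|S|=r}IH_c^j(\cZ_{d-r})\ \Longrightarrow\
H_c^{j-r}(\cZ_d,IC\otimes\mathcal K_d).
\]
Its first page is the part of degree $d$ of the Koszul complex of $M$ with
respect to $y_1,\dots,y_n$. By Corollary \ref{cor_Z}, row $j$ is pure of
weight $j$. So the spectral sequence degenerates at $E_2$. For $d>kN$ its
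abutment is zero by Lemma \ref{lem_cone} below, and therefore $E_2=0$.
\end{proof}

\begin{lemma}\label{lem_cone}
The complex $\mathcal K_d$ is exact for $d>kN$.
\end{lemma}

\begin{proof}
The stalk of $\mathcal K_d$ at $(E,\phi,F)$ is the augmented chain complex
of the simplicial complex
$\Delta=\{S\mid E(S)\text{ is non-positive}\}$. We show that $\Delta$ is a
cone.

Since $H^0(E(-z))=0$, evaluation embeds $V=H^0(E)$ in $E_z$. Put
$L_S=\bigoplus_{a\in S}L_a$. The sheaf $E(S)(-z)$ consists of the sections
of $E$ whose value at $z$ lies in $L_S$. Hence
\[
\Delta=\{S\mid V\cap L_S=0\}.
\]
Suppose that $V\subset\bigoplus_{b\neq a}L_b$ for some $a$. Then
$V\cap L_{S\cup\{a\}}=V\cap L_{S\setminus\{a\}}$ for every $S$, so $\Delta$
is a cone with vertex $a$. It remains to find such an $a$.

Write $E=\bigoplus_i\mathcal O_{\PP}(-d_i)$ with $0\le d_1\le\dots\le d_n$.
If $d_1>0$, then $V=0$ and any $a$ will do. Assume $d_1=0$. If all the
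gaps $d_{i+1}-d_i$ were at most $k$, we would have $d\le kN$. So
$d_{i+1}-d_i>k$ for some $i$. Let $E'$ be the sum of the first $i$ summands.
As $\omega(D)$ has degree $k$,
\[
\Hom\big(E',(E/E')\otimes\omega(D)\big)=0 .
\]
Thus $E'$ is $\phi$-stable, and $E'_z$ is a sum of $i<n$ of the eigenlines.
All sections of $E$ lie in $E'$, so any eigenline outside $E'_z$ gives the
required $a$.
\end{proof}

\section{Geometric interpretation of the structure coefficients}

\subsection{All coefficients, in both variables}

\begin{proof}[Proof of Theorem \ref{th_trace}]
Substitute the formula of Corollary \ref{cor_Z} into \eqref{eq_all}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_tor}]
In each degree $d$, the graded dual of $\Tor^{\kappa[y]}_\bullet(M,\kappa)$
is finitely generated over $\kappa[x]$, by Lemma \ref{lem_fg}. So its
Koszul homology with respect to $x_1,\dots,x_n$ is finite-dimensional. By
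Theorem \ref{th_vanishing}, only the degrees $0\le d\le kN$ occur. The
first assertion now follows from the spectral sequence
\[
\Tor^{\kappa[x]}_a\big(\Tor_b^{\kappa[y]}(M,\kappa),\kappa\big)
\ \Longrightarrow\ \Tor^R_{a+b}(M,\kappa).
\]

The Koszul complex $M\otimes\Lambda^\bullet(\kappa^n\oplus\kappa^n)$ is
equivariant for both actions, and it is finite-dimensional in each
bidegree. Taking the alternating sum of graded traces on its
$V_{\nu'}$-multiplicity space gives
\begin{multline*}
\sum_{r,d,i}(-1)^r\tr\big(w,\Tor_r^R(M_{\nu'},\kappa)_{d,i}\big)q^dt^i\\
=\det(1-qw)\det(1-tw)
\sum_{d,i}\tr\big(w,IH_c^{2i}(\cZ_d)_{\nu'}\big)q^dt^i .
\end{multline*}
By Theorem \ref{th_trace} this equals
$(-1)^nt^\delta\sum_\lambda c^\lambda_{\bmu,\nu}\chi_\lambda(w)$. It remains
to compare the coefficients of $\chi_\lambda$.
\end{proof}

\begin{example}
Let $k=0$. Then $\omega(D)$ is trivial and $\phi$ is an endomorphism with
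distinct eigenvalues. So $E$ is the sum of its eigenbundles, and there are
$n!$ choices for $F$. Thus
$M=\kappa[\Sym_n]\otimes\kappa[y]\otimes H_c^\bullet(BT)$. Its only Koszul
homology is $\Tor_n=\kappa[\Sym_n]\otimes\epsilon$, in bidegree $(0,0)$.
Theorem \ref{th_tor} gives $c^\lambda_\nu=1$ for $\lambda=\nu$ and $0$
otherwise, in agreement with \eqref{eq_def}.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor_int}]
Theorem \ref{th_tor} shows that
$c^\lambda_{\bmu,\nu}\in\mathbb Z[q,t^{\pm1}]$. By Proposition
\ref{prop_smooth}, $IH_c^{2i}(\cZ_d)=0$ for $i>2\delta-n$. So Theorem
\ref{th_trace} bounds the degree in $t$ by $-\delta+n+(2\delta-n)=\delta$.
The symmetry of Remark \ref{rem_sym} excludes negative powers of $t$ and
gives the same bound in $q$.

At $q=0$ the Kostka matrix is triangular for the dominance order and
remains invertible. Moreover $\Kt_{1^n,\rho}(0,t)=0$ unless $\rho=1^n$. So
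\eqref{eq_def} gives
\[
c^{1^n}_{\bmu,1^n}(0,t)=\prod_j\Kt_{\mu^j,1^n}(0,t).
\]
The polynomial $\Kt_{\mu,1^n}$ is the graded multiplicity of $V_\mu$ in the
coinvariant algebra, and it has degree $N-\sum_i\binom{\mu_i}2$. The product
therefore has degree $\delta$.
\end{proof}

\subsection{The coefficients $c_\bmu^{1^n}$ as traces of an $n$-cycle}

\begin{proof}[Proof of Theorem \ref{th_generic}]
Let $\bsig\in U$ list the eigenvalues of $\cO_0,\dots,\cO_{k+1}$. It is
fixed by $\Sym_{n-1}\times\Sym_n^k\subset W$, where $\Sym_{n-1}$ lies in
the factor $0$. By (S1), (S2) and Section \ref{sect_Q}, the multiplicity of
$\epsilon\boxtimes V_{{\mu^1}'}\boxtimes\dots\boxtimes V_{{\mu^k}'}$ in
$H_c^\bullet(\eta^{-1}(\bsig))$ is
\[
IH_c^\bullet(\cQ_d)\otimes H_c^\bullet(B\Gm)\,
\langle(k+1)N-\delta-n+1\rangle .
\]
So $IH_c^\bullet(\cQ_d)$ vanishes in odd degrees, by Proposition
\ref{prop_generic}.

Every element of $\Sym_{n-1}$ has a fixed point. The trace formula of
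Proposition \ref{prop_generic} therefore applies to $(g,w)$ for all
$g\in\Sym_{n-1}\times\Sym_n^k$. Average it over $g$ against the character
above, and use Corollary \ref{cor_N}. This gives
\[
\frac{t^{N-\delta}}{t-1}\sum_{d,i}\tr\big(w,IH_c^{2i}(\cQ_d)\big)q^dt^i
=(-1)^{n-1}
\big\langle\Omega,h_{(n-1,1)}[X_0]\,s_\bmu\,p_n[X_{k+1}]\big\rangle .
\]
Multiply by $(1-q)(t-1)$ and apply \eqref{eq_sign}.
\end{proof}

\end{document}
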